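\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Magnetisation waves on trees]{Magnetisation waves and non-reversible stationary states for Ising dynamics on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lammers and Toninelli proved that the stochastic Ising model on a regular tree, at low temperature and with couplings that grow in a preferred direction, has a stationary measure which is neither reversible nor Gibbs. We give a short proof that uses only the expectations of single spins. Started from an explicit product measure, the magnetisation of each deep layer follows a sine wave forever, and this forces more spin flips than reversibility allows. The proof covers all $\beta>\frac12\log\frac32$ and also yields a time-periodic orbit of the dynamics. Independently of this argument, we give short proofs of the two companion theorems, on majority voters and on coalescing particles.
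\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stationary states of the stochastic Ising model}
Every Gibbs measure of the Ising model is reversible, and hence stationary, for the heat bath Glauber dynamics. On $\mathbb Z$ and $\mathbb Z^2$ there are no other stationary measures~\cite{HS}, and on $\mathbb Z^d$ there are no other shift-invariant ones~\cite[Chapter~IV.5]{Liggett}. Lammers and Toninelli~\cite{LT} found the first stochastic Ising model with a non-reversible stationary measure. It lives on a regular directed tree, with couplings that increase from each generation to the next. The purpose of this article is to prove their theorem by a more elementary route.

The proof in~\cite{LT} first constructs a non-frozen stationary state of the majority voter model. This involves a random boundary layer, a limit over the position of that layer, a nonlinear integral recursion for the two-time correlation, and a differential equation for its fixed points. The Ising dynamics is then compared with this state through three nested disagreement processes and an auxiliary Markov chain. Our proof needs none of these steps.

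\subsection{A wave of magnetisation}
Deep in the tree, an Ising update is a majority vote of three children, up to a very small error. The majority of three independent spins of mean $m$ has mean $\frac32m-\frac12m^3$. As long as the magnetisation $m_n$ at depth $n$ is small, it should therefore follow the linear equation
\[
  m_n'=-m_n+\tfrac32m_{n+1}.
\]
This equation has an explicit time-periodic solution, with amplitude $(\sqrt5/3)^n$ at depth $n$. We start the dynamics from the matching product measure. The errors made by linearising and by neglecting thermal noise add up to $O((2/3)^n)$, uniformly in time. Since $2/3<\sqrt5/3$, the oscillation persists in all deep layers. A spin whose mean keeps oscillating must often disagree with the majority of its children, whereas under a reversible measure it almost never does. A time average finishes the proof.

The complete argument is Section~\ref{sec:ising}. Sections~\ref{sec:voter} and~\ref{sec:particles} treat the other two models of~\cite{LT} and play no part in it.

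\subsection{Further questions}
Our method needs the thermal errors to decay with the depth. It therefore does not address the question, asked in~\cite{LT}, of whether non-reversible stationary states exist for constant couplings. We also make no claim that our bound on $\beta$ is optimal.

\subsection{Related literature}
The closest work is~\cite{LT}. The models and the three theorems, apart from the refinements noted below, come from there. So do the view of an Ising update as a noisy majority vote, the use of time averages, and the operator $\Phi$ of Section~\ref{sec:voter} with its differential equation. The new ingredient for the Ising model is the oscillating solution, which replaces the stationary voter model.

The amplification of a small bias by majority gates goes back to von Neumann~\cite{vN}. The growth of small signals along a one-way chain is known in physics as convective instability~\cite{Deissler,FK}. For the link between recursions on trees and mean-field equations see~\cite{MSS}. The passage from a distributional fixed point to a process on a tree, used in Section~\ref{sec:voter}, is the recursive tree process construction of~\cite{AB}. Bramson and Gray~\cite{BG} construct many equilibria for noisy majority dynamics on undirected trees.

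In the opposite direction, Shriver~\cite{Shriver} shows that on free groups every shift-invariant stationary measure of the Glauber dynamics is Gibbs. Jahnel and K\"oppl~\cite{JK} exclude time-periodic orbits for reversible short-range systems on $\mathbb Z$ and $\mathbb Z^2$ whose rates are bounded away from zero; compare Remark~\ref{rem:periodic}.

\section{Definitions and main results}

\begin{definition*}[Directed trees]
In the tree $\mathcal T^d$, with vertex set $\mathbb V$, every vertex $x$ has a parent $p(x)$ and a set $\mathcal C(x)$ of $d$ children. The set $\mathcal D(x)$ consists of $x$ and its descendants. The vertices are partitioned into layers $(\mathbb V_k)_{k\in\mathbb Z}$, with $p(x)\in\mathbb V_{k+1}$ for $x\in\mathbb V_k$. We say that the vertices of $\mathbb V_{-n}$ have \emph{depth} $n$, so that their children have depth $n+1$. For $\omega\in\{\pm1\}^{\mathbb V}$ on $\mathcal T^3$, we write $M_x(\omega)$ for the majority spin among the children of $x$.
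\end{definition*}

\begin{definition*}[Poisson clocks]
The vertices carry independent Poisson clocks of rate one, and each ring carries an independent mark $U$, uniform on $[0,1]$. In each model, a ring at $x$ triggers an update involving only $x$ and its neighbours.
\end{definition*}

We use the following standard facts about such dynamics~\cite{Harris}, \cite[Chapter~I]{Liggett}. Almost surely, the history of a vertex over a bounded time interval is determined by finitely many rings and initial states. The resulting process is Feller, and its generator $L$ satisfies $\frac{d}{dt}\mathbb E[F(\omega(t))]=\mathbb E[LF(\omega(t))]$ for local functions $F$. If $\mu_t$ is the law at time $t$, then $\frac1T\int_0^T\mu_t\,dt$ has weak limit points as $T\to\infty$, and all of them are stationary~\cite[Proposition~I.1.8]{Liggett}. A reversible measure $\mu$ satisfies $\mu(F\,LG)=\mu(G\,LF)$ for local $F$ and $G$.

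\subsection{The Ising Glauber dynamics}
Fix $\beta>0$ and couplings $(J_k)_{k\in\mathbb Z}\subset[0,\infty)$. On $\mathcal T^3$, the edge from $x\in\mathbb V_k$ to its parent has energy $-\beta J_k\omega_x\omega_{p(x)}$. A vertex $x$ at depth $n$ thus feels the field
\[
  h_x(\omega)=\beta\Big(J_{-n-1}\sum_{y\in\mathcal C(x)}\omega_y+J_{-n}\,\omega_{p(x)}\Big).
\]
When its clock rings, its spin is resampled from the \emph{heat bath law}, which gives $s\in\{\pm1\}$ a probability proportional to $e^{sh_x(\omega)}$. Under a Gibbs measure, this is also the conditional law of $\omega_x$ given all other spins. Set
\[
  \delta_n:=\frac1{1+e^{2\beta(J_{-n-1}-J_{-n})}}.
\]

\begin{theorem}[Ising model]\label{thm:ising}
If
\begin{equation}\label{eq:hyp}
  \sum_{n\ge0}(3/2)^n\,\delta_n<\infty,
\end{equation}
then the Glauber dynamics has a stationary measure which is neither reversible nor Gibbs.
\end{theorem}

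\begin{remark}
The hypothesis of~\cite[Theorem~3]{LT} is that $J_{-n-1}-J_{-n}\ge n+o(n)$ and that $\beta$ is sufficiently large. For such couplings $\delta_n\le e^{-2\beta n+o(n)}$, so~\eqref{eq:hyp} holds for every $\beta>\frac12\log\frac32$. Theorem~\ref{thm:ising} therefore contains that result.
\end{remark}

\subsection{The majority voter model}
This model also lives on $\mathcal T^3$. A ring at $x$ replaces $\omega_x$ by $M_x(\omega)$. A configuration is \emph{frozen} if $\omega_x=M_x(\omega)$ for all $x$. The next result is~\cite[Theorem~2]{LT}, supplemented by the exact correlation.

\begin{theorem}[Majority voters]\label{thm:voter}
There is a stationary majority voter process which is invariant under the automorphisms of the directed tree, is almost surely not frozen, and is not reversible. The trajectories of the vertices in any one layer are i.i.d., and for $T\ge0$,
\begin{equation}\label{eq:phivoter}
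  \mathbb E[\omega_x(0)\omega_x(T)]=\frac{\sqrt2}{\cosh(T/2+a)},\qquad a:=\log(1+\sqrt2).
\end{equation}
In particular, this correlation decays exponentially.
\end{theorem}

\subsection{The coalescing particles model}
On $\mathcal T^2$, each vertex is either empty or occupied by a particle. At a ring of $x$, the particles on its children move to $x$, where they merge with each other and with any particle already there. We call this ring an \emph{arrival} at $x$ if at least one particle moves. The last result is~\cite[Theorem~1]{LT}.

\begin{theorem}[Coalescing particles]\label{thm:particles}
There is a unique stochastically maximal stationary measure. In the corresponding stationary process, the probability of no arrival at $x$ during an interval of length $T$ is
\begin{equation}\label{eq:phiparticles}
  \frac{6\gamma e^{-T}}{(1+\gamma e^{-T})^2}=\frac{3/2}{\cosh^2(T/2+b)},\qquad \gamma=e^{-2b}:=2-\sqrt3.
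\end{equation}
In particular, this measure is not concentrated on the empty configuration, and it is not reversible.
\end{theorem}

\section{The Ising model}\label{sec:ising}

Let $x$ have depth $n$. The spins of its children sum to $M_x$ or $3M_x$, so $M_xh_x\ge\beta(J_{-n-1}-J_{-n})$. An update at $x$ therefore produces the spin $-M_x$ with probability
\[
  \varepsilon_x(\omega):=\frac1{1+e^{2M_x(\omega)h_x(\omega)}}\le\delta_n .
\]
We realise the dynamics by setting the new spin to $-M_x$ if $U\le\varepsilon_x$, and to $M_x$ otherwise.

\begin{lemma}\label{lem:rev}
If $\mu$ is Gibbs or reversible and $x$ has depth $n$, then $\mu(\omega_x\ne M_x)\le\delta_n$.
\end{lemma}

\begin{proof}
For a Gibbs measure, condition on the other spins. For a reversible measure, fix a configuration of the four neighbours of $x$; this determines $M_x$ and $\varepsilon_x$. Let $F$ and $G$ be the indicators that this configuration occurs with $\omega_x=M_x$ and with $\omega_x=-M_x$, respectively. The identity $\mu(F\,LG)=\mu(G\,LF)$ reads $\varepsilon_x\mu(F)=(1-\varepsilon_x)\mu(G)$. Hence $\mu(G)\le\delta_n\,\mu(F+G)$, and we sum over the configurations of the neighbours.
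\end{proof}

For $n\ge0$, define the wave
\[
  u_n(t):=\operatorname{Re}\big(z^ne^{\mathrm it/2}\big),\qquad z:=\frac{2+\mathrm i}3,\qquad r:=|z|=\frac{\sqrt5}3.
\]
Since $\frac32z-1=\frac{\mathrm i}2$, we have
\begin{equation}\label{eq:wave}
  u_n'=-u_n+\tfrac32u_{n+1}.
\end{equation}
Note also that $r^3<\frac23<r<1$. Put
\[
  b_n:=2\delta_n+r^{3n},\qquad \eta_n:=\sum_{\ell\ge0}(3/2)^\ell\, b_{n+\ell}.
\]
By~\eqref{eq:hyp} and $r^3<\frac23$, the sum $\eta_0$ is finite. Consequently $\eta_n\le(2/3)^n\eta_0=o(r^n)$.

Let $\omega(t)$ be the Glauber dynamics started from independent spins, with mean $u_n(0)$ at each depth $n\ge0$ and equal to $+1$ at negative depths.

\begin{lemma}\label{lem:wave}
If $x$ has depth $n\ge0$, then $|\mathbb E[\omega_x(t)]-u_n(t)|\le\eta_n$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Call a ring at depth $n$ \emph{bad} if $U\le\delta_n$. At all other rings, $\omega$ takes a majority vote. Define processes $\omega^+$ and $\omega^-$, with the same initial state and the same marked clocks as $\omega$, as follows: in $\omega^\pm$ the updated spin becomes $\pm1$ at a bad ring, and the majority of its children otherwise. Majority is an increasing function, so each ring preserves the order $\omega^-\le\omega\le\omega^+$. It thus suffices to prove the estimate for $\omega^\pm$.

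Fix the sign, and let $m_n(t)$ be the mean of $\omega_x^\pm(t)$ at depth $n$. The trajectory of $\omega^\pm$ at a vertex $y$ depends only on the initial spins and marked clocks in $\mathcal D(y)$. Hence the three children of a vertex have i.i.d.\ spins at each time. The majority of $s_1,s_2,s_3\in\{\pm1\}$ equals
\begin{equation}\label{eq:maj}
  \tfrac12(s_1+s_2+s_3-s_1s_2s_3),
\end{equation}
and so
\[
  m_n'=-m_n+(1-\delta_n)f(m_{n+1})\pm\delta_n,\qquad f(m):=\tfrac32m-\tfrac12m^3.
\]
On $[-1,1]$, the function $f$ is $\frac32$-Lipschitz and bounded by $1$ in absolute value. Subtracting~\eqref{eq:wave}, we find that $d_n:=m_n-u_n$ satisfies
\[
  |d_n'+d_n|\le2\delta_n+|f(m_{n+1})-f(u_{n+1})|+\tfrac12|u_{n+1}|^3\le b_n+\tfrac32|d_{n+1}|.
\]
Since $d_n(0)=0$, this integrates to
\[
  |d_n(t)|\le b_n+\frac32\int_0^te^{-(t-s)}|d_{n+1}(s)|\,ds.
\]
We have $|d_n|\le2$ and $\eta_n=b_n+\frac32\eta_{n+1}$. Induction on $j\ge0$ therefore gives $|d_n(t)|\le\eta_n+2(3t/2)^j/j!$ for all $n\ge0$ and $t\ge0$. Let $j\to\infty$.
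\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
Choose $n\ge0$ with $\eta_n<r^n/(4\pi)$, and a vertex $x$ at depth $n$. Write
\[
  m(t):=\mathbb E[\omega_x(t)],\qquad q(t):=\mathbb P\big(\omega_x(t)\ne M_x(\omega(t))\big).
\]
The spin at $x$ flips at rate at most $1$ when it differs from $M_x$, and at rate at most $\delta_n$ otherwise. Thus $|m'|\le2(q+\delta_n)$. The function $u_n$ takes the values $r^n$ and $-r^n$ alternately, at times $0\le t_0<t_1<\cdots$ spaced $2\pi$ apart. By Lemma~\ref{lem:wave},
\[
  2\int_{t_j}^{t_{j+1}}(q(t)+\delta_n)\,dt\ge|m(t_{j+1})-m(t_j)|\ge2r^n-2\eta_n\ge r^n.
\]
Let $\mu$ be a limit point of the time-averaged laws of $\omega$. It is stationary. The event $\{\omega_x\ne M_x\}$ is local and $\eta_n\ge2\delta_n$, so
\[
  \mu(\omega_x\ne M_x)\ge\liminf_{T\to\infty}\frac1T\int_0^Tq(t)\,dt\ge\frac{r^n}{4\pi}-\delta_n>\delta_n.
\]
By Lemma~\ref{lem:rev}, $\mu$ is neither reversible nor Gibbs.
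\end{proof}

\begin{remark}[A periodic orbit]\label{rem:periodic}
Let $\nu$ be a limit point of the averages of the laws of $\omega(4\pi j)$ over $0\le j<N$. By the Feller property, the dynamics started from $\nu$ has law $\nu$ again at time $4\pi$. It still obeys the estimate of Lemma~\ref{lem:wave}, because $u_n$ has period $4\pi$. Its law is therefore a periodic and non-constant function of time.
\end{remark}

\begin{remark}[Higher degree]
For odd $d>3$, let $f(m)$ be the mean of the majority of $d$ independent spins of mean $m$. Then $f'(m)=\lambda(1-m^2)^{(d-1)/2}$ for some $\lambda>1$, so $f$ is $\lambda$-Lipschitz and $f(m)=\lambda m+O(|m|^3)$. The proof applies to $\mathcal T^d$ with $\lambda$ in place of $3/2$, also in~\eqref{eq:hyp}. One takes $u_n(t)=\operatorname{Re}(z^ne^{\mathrm i\alpha t})$ and $z=(1+\mathrm i\alpha)/\lambda$, with $\alpha>0$ so small that $|z|^3<1/\lambda$.
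\end{remark}

\begin{remark}[Comparison with the voter model]
One may instead start $\omega$ from the stationary state built in the next section, in which the subtrees below a given layer are i.i.d.\ and all spins are centred. The proof of Lemma~\ref{lem:wave} then works with $u\equiv0$. The voter process also lies between $\omega^-$ and $\omega^+$. At any given time, it therefore differs from $\omega$ at a vertex $x$ of depth $n$ with probability at most $\frac12\mathbb E[\omega_x^+-\omega_x^-]\le\eta_n$. This recovers the closeness of the two dynamics in deep layers established in~\cite[Section~5]{LT}.
\end{remark}

\section{The majority voter model}\label{sec:voter}

We begin with a lemma that serves both remaining models. For the voters, let $g(y):=(3y+y^3)/4$ and let $\varphi(T)$ be the right side of~\eqref{eq:phivoter}. For the particles, let $g(y):=y^2$ and let $\varphi(T)$ be the function in~\eqref{eq:phiparticles}. In both cases, define for measurable $c:[0,\infty)\to[0,1]$
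\[
  \Phi c(T):=e^{-T}+\int_0^T\!\!\int_0^\infty e^{-(T-v)-u}\,g(c(u+v))\,du\,dv.
\]
The exponential weight is the density of $(u,v)$, where $-u$ is the last ring of a clock before time $0$ and $v$ is its last ring in $(0,T]$. The term $e^{-T}$ accounts for the event that there is no ring in $(0,T]$. The operator $\Phi$ preserves the pointwise order.

\begin{lemma}\label{lem:fixed}
We have $\Phi\varphi=\varphi$. Conversely, if $\Phi c=c$ and $c\le\varphi$, then $c=\varphi$.
\end{lemma}

\begin{proof}
Every function $\Phi c$ is continuous, so we may restrict to continuous $c$. Put $w(v):=\int_0^\infty e^{-u}g(c(u+v))\,du$ and $y:=\Phi c$. Then $w'=w-g(c)$ and $y'=w-y$, whence $y''=y-g(c)$ and $y(0)=1$. This problem has only one bounded solution, since two solutions differ by a multiple of $\sinh$. The fixed points of $\Phi$ are therefore exactly the $[0,1]$-valued solutions of
\[
  c''=c-g(c),\qquad c(0)=1.
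\]
With $S:=1/\cosh$, the identities $S''=S-2S^3$ and $(S^2)''=4S^2-6S^4$ show that $\varphi$ is such a solution in both cases.

A solution $c\le\varphi$ is convex and tends to $0$. Thus $c'\le0$ and $c'\to0$. The quantity $(c')^2-2\int_0^c(y-g(y))\,dy$ is constant in time, so it vanishes. This determines $c'(0)$, and hence $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:voter}]
Let $K$ be the set of laws of $\{\pm1\}$-valued processes $(\xi(t))_{t\in\mathbb R}$ which are stationary, are invariant under $\xi\mapsto-\xi$, and whose correlation $c(T):=\mathbb E[\xi(0)\xi(T)]$ satisfies
\[
  e^{-T}\le c(T)\le\varphi(T)\qquad\text{for all }T\ge0.
\]
We identify a law with its finite-dimensional distributions and use the topology of their pointwise convergence. Then $K$ is convex and compact. The lower bound on $c$ makes these distributions equicontinuous in the time variables, so $K$ is metrisable. It is not empty: a fair coin tossed anew at each ring of a clock has $c(T)=e^{-T}\le\Phi\varphi(T)=\varphi(T)$.

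For $\theta\in K$, take three independent processes of law $\theta$ and an independent clock. Let $\Psi\theta$ be the law of the process that adopts their majority at each ring and is constant between rings. This law is stationary and symmetric, and $\Psi$ is continuous by dominated convergence. By~\eqref{eq:maj}, independence and centring, two majorities taken a time $t$ apart have correlation $(3c(t)+c(t)^3)/4=g(c(t))$. Hence $\Psi\theta$ has correlation $\Phi c$, and $e^{-T}\le\Phi c\le\Phi\varphi=\varphi$. So $\Psi$ maps $K$ into itself. The Schauder--Tychonoff theorem states that a continuous self-map of a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. It provides $\theta=\Psi\theta$, which is realised by right-continuous step functions and has correlation $\varphi$ by Lemma~\ref{lem:fixed}.

Give the vertices at depth $N$ independent trajectories of law $\theta$, and build the trajectories at smaller depths by majority votes at the rings of independent clocks. Since $\Psi\theta=\theta$, each layer so obtained consists of i.i.d.\ trajectories of law $\theta$, independent of the clocks of the layers above it. The joint laws of trajectories and clocks are therefore consistent as $N$ varies, and Kolmogorov's theorem extends them to the whole tree. The resulting process $\omega$ is invariant under time shifts and under automorphisms, which shift all depths by a constant. It follows the majority rule, and the rings after any time $t$ are independent of its history up to $t$, since this holds for every $N$. It is thus a stationary majority voter process.

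If $\omega(0)$ is frozen, then $\omega_x(1)=\omega_x(0)$ for every $x$ in a given layer. These are infinitely many independent events of probability $(1+\varphi(1))/2<1$, so $\omega(0)$ is almost surely not frozen. Finally, the proof of Lemma~\ref{lem:rev} with $\varepsilon_x=0$ shows that reversible measures are carried by frozen configurations.
\end{proof}

\section{The coalescing particles model}\label{sec:particles}

\begin{proof}[Proof of Theorem~\ref{thm:particles}]
Start with every vertex occupied. The updates preserve the order, so the law at time $s$ decreases stochastically in $s$ and dominates every stationary measure. Its limit is stationary by the Feller property, and is thus the unique maximal stationary measure.

Let $c_s(T)$ be the probability of no arrival at $x$ during $(s,s+T]$; by symmetry it does not depend on $x$. Its conditional version given the configuration at time $s$ is a continuous function of that configuration. As $s\to\infty$, therefore, $c_s(T)$ converges to the corresponding probability $c(T)$ for the maximal stationary process.

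Suppose that $x$ rings in $(s,s+T]$, for the last time at $s+v$. If $x$ did not ring in $[0,s]$, then its children were still occupied at time $s$, and there is an arrival. Otherwise, let $s-u$ be its last ring in $[0,s]$, which emptied both children. Then there is no arrival at $x$ in $(s,s+T]$ exactly when neither child has an arrival in $(s-u,s+v]$. The arrivals at a child $y$ depend only on the clocks in $\mathcal D(y)$, so by independence
\[
  c_s(T)=e^{-T}+\int_0^T\!\!\int_0^se^{-(T-v)-u}\,c_{s-u}(u+v)^2\,du\,dv.
\]
Letting $s\to\infty$ gives $c=\Phi c$. Subtracting instead the identity $\varphi=\Phi\varphi$, and using that $y\mapsto y^2$ is increasing and $2$-Lipschitz on $[0,1]$, we obtain by induction on $j\ge0$ that
\[
  c_s(T)-\varphi(T)\le\frac{(2(s+T))^j}{j!}\qquad\text{for all }s,T\ge0.
\]
Hence $c_s\le\varphi$, so $c\le\varphi$, and Lemma~\ref{lem:fixed} yields $c=\varphi$.

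Since $\varphi(T)<1$ for $T>0$, arrivals do occur, and the measure is not concentrated on the empty configuration. At an arrival a child of $x$ is emptied. In the time-reversed process a child would become occupied without any of its own children being emptied, which the dynamics never allows. The measure is therefore not reversible.
\end{proof}

\end{document}
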